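# Short elementary proofs for mean Ramsey–Turán numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that the mean Ramsey–Turán number of a graph $H$ is at most that of $K_{\chi(H)}$ plus $o(n^2)$, and that the 2-mean Ramsey–Turán number of the triangle is $\lfloor 2n^2/5\rfloor$. His proofs use the multicolor regularity lemma and the Hajnal–Szemerédi theorem. We give short proofs of both results from first principles. The first proof also gives a power saving in the error term. The second extends to prove Yuster's conjecture on the 2-mean Ramsey–Turán numbers of all complete graphs.

## 1. Introduction

All colorings are edge colorings, with any number of colors. A vertex *sees* the colors of its incident edges, and $c(v)$ is the number of colors that $v$ sees. A coloring of an $n$-vertex graph is *$\rho$-mean* if $\sum_v c(v)\le\rho n$, and *$k$-local* if $c(v)\le k$ for every $v$.

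Write $f_\rho(n,H)=RT(n,H,\rho\text{-mean})$ for the maximum number of edges in a $\rho$-mean colored $n$-vertex graph with no monochromatic $H$. Write $RT(n,H,k)$ for the same maximum over colorings with at most $k$ colors in total, so that $RT(n,H,k)\le f_k(n,H)$. Forbidden graphs always have at least one edge. Let $t(n,r)$ be the number of edges of the balanced complete $r$-partite graph on $n$ vertices.

### Previous results

Yuster [7] proved two theorems.

1. For all $H$ and all $\rho\ge1$, we have $f_\rho(n,H)\le f_\rho(n,K_{\chi(H)})+o(n^2)$. His proof reduces to boundedly many colors and applies the multicolor regularity lemma. It then colors the cluster graph, estimates and corrects the mean of that coloring, and applies an embedding lemma.
2. For all $n$, we have $f_2(n,K_3)=t(n,5)$. His proof is an induction with separate base cases $n=6,7,8$, and it ends with the clique-factor theorems of Corrádi–Hajnal and Hajnal–Szemerédi.

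He also conjectured that $f_2(n,K_m)=RT(n,K_m,2)$ for every $m$. I know of no other proofs of these theorems in the literature, and of no proof of the conjecture for any $m\ge4$.

The first proof can be shortened by applying the removal theorem of Erdős, Frankl and Rödl [2] to each color class. That only moves the regularity argument into a citation. We use no result of this kind.

### What is new

The main contribution is a simple, self-contained proof of each of Yuster's theorems. The first comes with an explicit error term.

**Theorem 1.** *Let $H$ have $h$ vertices and chromatic number $s\ge2$, and put $\varepsilon=1/((s-1)h^s)$. For every real $\rho\ge1$ and every $n\ge1$,*
$$f_\rho(n,H)\le f_\rho(n,K_s)+6\rho\,n^{2-\varepsilon}.$$
*In particular, if $H$ contains $K_s$, then $f_\rho(n,H)=f_\rho(n,K_s)+o(n^2)$.*

**Theorem 2.** *For every $n\ge1$,*
$$f_2(n,K_3)=RT(n,K_3,2)=t(n,5)=\lfloor 2n^2/5\rfloor .$$

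Together they give Yuster's corollary: $f_2(n,H)\le(2/5+o(1))n^2$ for every 3-chromatic $H$, with asymptotic equality if $H$ contains a triangle.

The proof of Theorem 1 uses only Jensen's inequality and linearity of expectation. We sort the vertices by $c(v)$, cut the list into equal blocks, and replace each block by copies of one random vertex from the next block. The sorting preserves the mean condition for every outcome, so we need no concentration estimate, no adjustment of $\rho$, and no bound on the total number of colors.

The proof of Theorem 2 combines a degree bound with a greedy choice of at most six vertices. It needs no factor theorem and no check of small cases.

As a by-product, the same degree bound proves the conjecture. Let $R(K_m,k)$ be the least $N$ such that every $k$-coloring of $K_N$ contains a monochromatic $K_m$. Define $R(K_m,k\text{-loc})$ in the same way for $k$-local colorings.

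**Theorem 3.** *Let $n\ge1$.*

*(a) For all integers $m\ge5$ and $k\ge1$, we have $f_k(n,K_m)=t(n,R(K_m,k\text{-loc})-1)$.*

*(b) For all $m\ge3$, we have $f_2(n,K_m)=RT(n,K_m,2)=t(n,R(K_m,2)-1)$.*

### Sources of ideas

Lemma 4 is a case of a theorem of Erdős [1], and we include the standard convexity proof. Passing to a random vertex set is the usual method of supersaturation [3]. The sort-and-shift step in Lemma 5 is analogous to linear grouping in bin packing [4].

From [7] we keep the use of blow-ups, the vertex deletions that Lemma 6 merges into one statement, and the observation in Section 3 that vertices seeing one color are pairwise nonadjacent.

### Blow-ups

A *blow-up* of a colored graph replaces each vertex by an independent set of copies, and each edge by a complete bipartite graph in the color of that edge. A copy of $v$ sees at most $c(v)$ colors. A clique contains at most one copy of each vertex, so blowing up preserves the absence of a monochromatic $K_s$.

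## 2. Proof of Theorem 1

Put $\delta=h^{-s}$, so that $\delta=(s-1)\varepsilon$.

**Lemma 4.** *An $H$-free graph on $N\ge1$ vertices contains at most $N^{s-\delta}$ copies of $K_s$.*

*Proof.* For $0\le j\le s$, draw $s$ lists of vertices, with all entries independent and uniform. The first $j$ lists have length $h$, and the others have length 1. Let $p_j$ be the probability that every two entries from different lists are adjacent.

To compare $p_j$ with $p_{j-1}$, first draw all lists except the $j$th. If they already violate the condition, put $Z=0$. Otherwise let $Z$ be the proportion of vertices adjacent to all their entries. By Jensen's inequality,
$$p_j=\mathbb E[Z^h]\ge(\mathbb EZ)^h=p_{j-1}^{\,h}.$$

In the event defining $p_s$, some list must repeat a vertex. Otherwise we would have a complete $s$-partite subgraph with parts of size $h$, which contains $H$. Hence
$$p_0^{\,h^s}\le p_s\le \frac{s\binom h2}{N}\le\frac{h^s}{N}\le\frac{2^{h^s}}{N}.$$
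Thus $p_0\le2N^{-\delta}$, and the number of copies of $K_s$ is $p_0N^s/s!\le N^{s-\delta}$. ∎

**Lemma 5.** *Let $b$ be a positive integer. If a $\rho$-mean colored graph $G$ on $n$ vertices has at most $nb^{s-1}$ monochromatic copies of $K_s$, then*
$$e(G)\le f_\rho(n,K_s)+3bn.$$

*Proof.* Add fewer than $b$ isolated vertices to make the number of vertices divisible by $b$. List the vertices in nonincreasing order of $c(v)$, and cut the list into consecutive blocks $V_0,V_1,\dots,V_\ell$ of size $b$. Then $\ell b<n$. At most $bn$ edges meet $V_0$, and at most $bn$ edges lie inside blocks. So at least $e(G)-2bn$ edges join different blocks among $V_1,\dots,V_\ell$.

For $1\le i\le\ell$, choose $x_i\in V_i$ uniformly and independently. Let $X$ be the number of edges spanned by the chosen vertices, and let $Y$ be the number of monochromatic copies of $K_s$ that they span. Then
$$\mathbb EX\ge \frac{e(G)-2bn}{b^2},\qquad \mathbb EY\le\frac{nb^{s-1}}{b^s}=\frac nb .$$
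Fix a choice for which $b^2(X-Y)\ge e(G)-3bn$.

In the graph induced by $x_1,\dots,x_\ell$, delete one edge from each monochromatic $K_s$. Blow up each vertex into $b$ copies, and add $n-\ell b$ isolated vertices. The resulting graph has $n$ vertices, at least $e(G)-3bn$ edges, and no monochromatic $K_s$. Its coloring is $\rho$-mean, because the ordering gives
$$\sum_{i=1}^{\ell}b\,c(x_i)\le\sum_{i=1}^{\ell}\ \sum_{v\in V_{i-1}}c(v)\le\rho n .$$
Therefore $e(G)-3bn\le f_\rho(n,K_s)$. ∎

*Proof of Theorem 1.* Let $G$ be a $\rho$-mean colored $n$-vertex graph with no monochromatic $H$. Let $n_i$ be the number of vertices that see color $i$. Then $\sum_i n_i=\sum_vc(v)\le\rho n$. Apply Lemma 4 to each color class, viewed as a graph on these $n_i$ vertices. The number of monochromatic copies of $K_s$ is at most
$$\sum_i n_i^{s-\delta}\le n^{s-1-\delta}\sum_i n_i\le\rho n^{s-\delta}.$$

Take $b=\lceil\rho n^{1-\varepsilon}\rceil\le2\rho n^{1-\varepsilon}$. Then $nb^{s-1}\ge\rho n^{s-\delta}$, so Lemma 5 gives
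$$e(G)\le f_\rho(n,K_s)+6\rho n^{2-\varepsilon}.$$
Finally, if $H$ contains $K_s$, then $f_\rho(n,H)\ge f_\rho(n,K_s)$ by definition. ∎

## 3. Proof of Theorem 2

Say that $v$ *misses* $u$ if $uv$ is not an edge. In particular, $v$ misses itself, so it misses exactly $n-d(v)$ vertices. Theorem 2 needs the next lemma only for $(k,m,r)=(2,3,5)$, but the general proof is the same.

**Lemma 6.** *Fix integers $k,r\ge1$ and $m\ge3$. Suppose that $G$ is a $k$-mean colored graph with $n$ vertices, more than $t(n,r)$ edges and no monochromatic $K_m$, where $n$ is as small as possible. Then every vertex $v$ with $c(v)\le k$ misses fewer than $(k+1-c(v))\,n/r$ vertices.*

*Proof.* Put $a=k+1-c(v)$. The claim is trivial if $a>r$. Also $n>r$, since $e(G)>t(n,r)$. So we may assume $a<n$.

Delete $v$, and then delete the $a-1$ other vertices with the largest values of $c$ in $G$. The remaining graph $G'$ is $k$-mean colored. This is clear if all remaining vertices have $c\le k$. Otherwise, the values of $c$ on the deleted vertices sum to at least $c(v)+(a-1)(k+1)=ak$, which leaves at most $k(n-a)$. By minimality, $e(G')\le t(n-a,r)$.

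Put $q=\lfloor(n-1)/r\rfloor$. For $1\le j\le n$ we have
$$t(j,r)-t(j-1,r)=j-1-\lfloor (j-1)/r\rfloor\ge j-1-q.$$
The $i$th deletion removes at most $n-i$ edges, so
$$d(v)+\sum_{i=2}^a(n-i)\ \ge\ e(G)-e(G')\ \ge\ 1+t(n,r)-t(n-a,r)\ \ge\ 1+\sum_{i=1}^a(n-i-q).$$
Hence $n-d(v)\le aq<an/r$. ∎

*Proof of Theorem 2.* Color $K_5$ as a red 5-cycle and a blue 5-cycle. A balanced blow-up gives
$$\lfloor2n^2/5\rfloor=t(n,5)\le RT(n,K_3,2)\le f_2(n,K_3).$$

Suppose that $f_2(n,K_3)>t(n,5)$ for some $n$, and take a counterexample $G$ with $n$ minimal. By Lemma 6, a vertex seeing 0, 1 or 2 colors misses fewer than $3n/5$, $2n/5$ or $n/5$ vertices, respectively. In particular, no vertex is isolated.

Partition the vertices into $A$, $B$ and $C$ according to whether they see one, two, or at least three colors. The mean condition gives $|C|\le|A|$.

It suffices to find the following configuration:

> $(*)$ a vertex $v$ joined in a single color, say red, to all vertices of a triangle $xyz$ with $x,y\in B$.

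Indeed, a red edge of $xyz$ forms a red triangle with $v$. If $xyz$ has no red edge, then it is monochromatic, because each of $x$ and $y$ sees only one color other than red. Either way we have a contradiction.

**Case 1: $A$ is empty.** Then $C$ is empty too, and every vertex misses fewer than $n/5$ vertices. We can therefore choose a $K_6$ greedily. Any vertex of this $K_6$ is joined in a single color to three of the others, which gives $(*)$.

**Case 2: there is a vertex $v\in A$.** Any two vertices of $A$ have a common neighbor, so if they were adjacent they would lie in a monochromatic triangle. Thus $v$ misses all of $A$, and $|C|\le|A|<2n/5$.

Choose in turn:

- a neighbor $x\notin C$ of $v$, which is possible because $\frac25+\frac25<1$, and which must lie in $B$;
- a common neighbor $y\notin C$ of $v$ and $x$, which is possible because fewer than $(\frac25+\frac25+\frac15)n=n$ vertices are excluded, and which must also lie in $B$;
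- a common neighbor $z$ of $v$, $x$ and $y$, which is possible because $\frac25+\frac15+\frac15<1$.

Since $v$ sees only one color, this gives $(*)$. ∎

This completes the proofs of both of Yuster's theorems.

## 4. A by-product: larger cliques

Only this section quotes outside results:

- $R(K_m,k\text{-loc})$ is finite, and $R(K_m,2\text{-loc})=R(K_m,2)$ (Gyárfás, Lehel, Schelp and Tuza [6]).
- The classical two-color Ramsey numbers satisfy $R(3,4)=9$ and $R(4,4)=18$ (Greenwood and Gleason [5]).

*Proof of Theorem 3.* Put $r=R(K_m,k\text{-loc})-1$. There is a $k$-local coloring of $K_r$ with no monochromatic $K_m$, and its balanced blow-up gives $f_k(n,K_m)\ge t(n,r)$. For $k=2$ we may start from a 2-coloring, so $RT(n,K_m,2)\ge t(n,r)$ as well.

In view of Theorem 2, it remains to prove $f_k(n,K_m)\le t(n,r)$ when $m\ge5$ and when $(k,m)=(2,4)$. Take a counterexample with $n$ minimal, and give each vertex the weight $w(v)=k+1-c(v)$. The mean condition says that $\sum_vw(v)\ge n$.

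Let $P$ be the set of vertices of positive weight. Build a maximal clique $K$ within $P$ greedily, always adding a vertex of largest weight among those adjacent to all earlier choices. By maximality, each $u\in P$ is missed by some $v\in K$. When the first such $v$ was chosen, $u$ was still available, so $w(u)\le w(v)$. Lemma 6 now gives
$$n\le\sum_{u\in P}w(u)\le\sum_{v\in K}w(v)\,(n-d(v))<\frac nr\sum_{v\in K}w(v)^2 .$$
Therefore
$$\sum_{v\in K}w(v)^2>r. \tag{1}$$

**The case $m\ge5$.** Blow up $K$, replacing each $v$ by the set of words of length $w(v)-1$ over a four-letter alphabet. Inside this set, join every two words and color the edge by the first position in which they differ, using $w(v)-1$ new colors.

The result is a complete graph in which each copy of $v$ sees at most $c(v)+w(v)-1=k$ colors. A clique in a new color has at most four vertices. A clique in an old color has at most one copy of each vertex, so it has fewer than $m$ vertices. There is thus no monochromatic $K_m$, and the definition of $r$ gives
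$$r\ge\sum_{v\in K}4^{w(v)-1}\ge\sum_{v\in K}w(v)^2 .$$
This contradicts (1).

**The case $(k,m)=(2,4)$.** Here $r=17$, and Lemma 6 excludes isolated vertices. If $j$ vertices of $K$ see exactly one color, then (1) reads
$$|K|+3j>17.$$
The coloring of $K$ is 2-local, so $|K|\le17$ and hence $j\ge1$. Let $v\in K$ see only one color, say red.

The clique $K-v$ has no red triangle. Each of its vertices sees at most one color other than red, so a $K_4$ in it without red edges would be monochromatic. Since $R(3,4)=9$, we get $|K|\le9$, and hence $j\ge3$.

Three vertices of $K$ therefore see only red, and any fourth vertex of $K$ would complete a red $K_4$. So $|K|=j=3$ and $|K|+3j=12$, a contradiction. ∎
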